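\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\DeclareMathOperator{\Brad}{B-rad}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\inid}{in}

\title{Radical supports, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which multidegrees force an ideal to be radical, whatever its generators are? Conca, De Negri and Gorla answered this question with a condition on the cycles of a labelled graph, and showed that the same condition governs the Cartwright-Sturmfels property. We give an elementary and self-contained proof of their full theorem. The proof removes one variable at a time and produces a squarefree Borel-fixed initial ideal directly. It needs no generic initial ideals, Alexander duality or free resolutions, and it assumes no result on Cartwright-Sturmfels ideals.
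\end{abstract}

\maketitle

\section{Radical supports}

Fix a field $K$ and a vector $m=(m_1,\dots,m_n)\in\NN_{>0}^n$. We work in the ring
$$S=K[x_{ij} : 1\leq j\leq n,\ 1\leq i\leq m_j],$$
graded by $\deg x_{ij}=e_j\in\ZZ^n$. The ordered list $x_{1j},\dots,x_{m_jj}$ is the $j$-th \emph{block} of variables. For a subset $A$ of $[n]=\{1,\dots,n\}$, the elements of degree $\sum_{j\in A}e_j$, together with $0$, form a vector space $S_A$. We say that they have degree $A$.

A \emph{support} is a list $\A=\{A_1,\dots,A_s\}$ of non-empty subsets of $[n]$, not necessarily distinct. A sequence $f_1,\dots,f_s$ has \emph{degrees} $\A$ if $f_v\in S_{A_v}$ for all $v$.

\begin{Definition}[\cite{CDG}]
A support $\A$ is \emph{radical over $K$} if, for all $m$, each sequence of degrees $\A$ generates a radical ideal of $S$. It is a \emph{radical support} if it is radical over all fields.
\end{Definition}

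Our aim is a short proof of the characterization of radical supports due to Conca, De Negri and Gorla \cite[Theorem 4.1]{CDG}, which is Theorem \ref{main} below. Its difficult part says that, if $\A$ is acyclic in a suitable sense, then sequences of degrees $\A$ generate ideals that are radical and Cartwright-Sturmfels.

The proof in \cite{CDG} first passes to a regular sequence in more variables. It recognizes the Hilbert series of that sequence by means of polarization, Alexander duality and the resolutions of Conca and Tsakiris \cite{CT}. It then applies two theorems: Cartwright-Sturmfels ideals are preserved by linear sections \cite{CDG2}, and they are radical \cite{CDG1}. The latter grew out of the work of Cartwright and Sturmfels \cite{CS}. Conca and Welker \cite[Theorem 6.1]{CW} had used the same strategy for the edges of a forest. More recently, Conca, De Negri and Welker proved that the sum of two Cartwright-Sturmfels ideals whose generators share only one block is Cartwright-Sturmfels \cite[Proposition 4.3]{CDW}; we take the statement from Tani \cite[Section 2]{T}. This gives the Cartwright-Sturmfels assertion by induction on $s$. The difficulty then lies in that proposition, and radicality still comes from \cite{CDG1}.

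We use none of these results. Acyclicity lets us write the ideal as $H+(ay+b)$, where $y$ is a variable that does not occur in $a$, $b$ or the generators of $H$. Here $H$ again has acyclic support, and so does $H+(a)$ unless $a$ is a unit. By induction $H$ is radical, so prime avoidance arranges that $H:a\subseteq H:b$. The initial ideal is then $\inid(H)+y\inid(H+(a))$, and the induction closes. From commutative algebra we need only that a radical ideal is a finite intersection of primes, and the first facts on initial ideals \cite[Chapter 15]{E}: $I$ and $\inid(I)$ have the same Hilbert series, and $I$ is radical if $\inid(I)$ is.

The formula for the initial ideal is an instance of the geometric vertex decomposition of Knutson, Miller and Yong \cite{KMY}, which Klein and Rajchgot \cite{KR} use recursively to prove radicality. Carrying a whole class of ideals through such an induction is in the spirit of the principal radical systems of Hochster and Eagon \cite{HE}. For the converse implications we use an example from \cite{CDG}, with a shorter verification, and a known property of multidegrees, which we reprove.

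\section{Cartwright-Sturmfels ideals}

This section contains the definitions and one counting lemma. The survey \cite{CDG3} describes the general theory.

\begin{Definition}
The set $\Brad(S)$ consists of the squarefree monomial ideals $J$ with the following \emph{exchange property}: if $x_{ij}u$ is a monomial of $J$ and $k<i$, then $x_{kj}u\in J$. A multigraded ideal $I$ is \emph{Cartwright-Sturmfels} if $S/I$ has the same multigraded Hilbert series as $S/J$ for some $J\in\Brad(S)$.
\end{Definition}

The exchange property holds as soon as it holds for a set of monomial generators of $J$. Write the Hilbert series as
$$\HS_{S/I}(z)=\frac{\KK_{S/I}(z_1,\dots,z_n)}{\prod_{j=1}^n(1-z_j)^{m_j}}.$$
For a proper ideal $I$, let $D_I(z)$ be the non-zero homogeneous component of least total degree of $\KK_{S/I}(1-z_1,\dots,1-z_n)$. The next lemma is a form of the known fact that Cartwright-Sturmfels ideals have multiplicity-free multidegree, see \cite[Proposition 2.7]{CDG3}.

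\begin{Lemma}\label{multfree}
If $I$ is a proper Cartwright-Sturmfels ideal, then all non-zero coefficients of $D_I$ are equal to $1$.
\end{Lemma}

\begin{proof}
We may assume that $I\in\Brad(S)$. The \emph{type} of a monomial $u$ is the vector $b\in\NN^n$ such that $x_{b_j+1,j}$ is the first variable of the $j$-th block dividing $u$, with $b_j=m_j$ if there is no such variable. The monomials of type $b$ are the products of $u_b=\prod_{b_j<m_j}x_{b_j+1,j}$ with the monomials in the variables $x_{ij}$, $i>b_j$. If one of them is in $I$, then exchanges turn it into a monomial of $I$ with the same variables as $u_b$. As $I$ is radical, this gives $u_b\in I$. So the monomials outside $I$ are exactly those whose type $b$ satisfies $u_b\notin I$, and
$$\HS_{S/I}(z)=\sum_{u_b\notin I}\ \prod_{b_j<m_j}\frac{z_j}{(1-z_j)^{m_j-b_j}}.$$
It follows that
$$\KK_{S/I}(1-z_1,\dots,1-z_n)=\sum_{u_b\notin I}z^b\prod_{b_j<m_j}(1-z_j).$$
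Hence $D_I$ is the sum of the distinct monomials $z^b$ of least total degree among those with $u_b\notin I$.
\end{proof}

\begin{Definition}[\cite{CDG}]
We call $\A$ a \emph{Cartwright-Sturmfels support} if, for all $K$ and $m$, each sequence of degrees $\A$ generates a Cartwright-Sturmfels ideal of $S$.
\end{Definition}

\section{Rooted supports and the graph of a support}

The multigraph $G(\A)$ has vertex set $[s]$. Two distinct vertices $v,w$ are joined by one edge, labelled $j$, for each $j\in A_v\cap A_w$. A cycle passes through $p\geq2$ distinct vertices along $p$ distinct edges. We first put the absence of cycles in a form suited to induction.

\begin{Definition}
A support $\A$ is \emph{rooted} if the sets $A_v\setminus\{\min A_v\}$, $v\in[s]$, are pairwise disjoint. An ideal is \emph{rooted} if it is generated by a sequence whose degrees form a rooted support.
\end{Definition}

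\begin{Lemma}\label{rooted}
The following conditions on a support $\A$ are equivalent.
\begin{itemize}
\item[(i)] No cycle of $G(\A)$ has pairwise distinct labels.
\item[(ii)] $\A$ becomes rooted after a renumbering of $[n]$.
\item[(iii)] The labels are constant along each cycle of $G(\A)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Assume (i). Consider the bipartite graph on the disjoint union of $[n]$ and $[s]$ in which $j$ is adjacent to $v$ when $j\in A_v$. A cycle in it would give a cycle of $G(\A)$ with distinct labels, so it is a forest. Root each of its trees at an element of $[n]$, and renumber $[n]$ by non-decreasing distance from the roots. Then $\min A_v$ is the parent of $v$, and $A_v\setminus\{\min A_v\}$ is the set of children of $v$. This gives (ii).

Assume that $\A$ is rooted and that a cycle has non-constant labels, the largest being $j$. Take a maximal path in the cycle whose edges are all labelled $j$. Its ends $v\neq w$ each lie on an edge with a smaller label. So $j$ is a non-minimal element of both $A_v$ and $A_w$, a contradiction. Thus (ii) implies (iii). Clearly (iii) implies (i).
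\end{proof}

A cycle with distinct labels gives two obstructions. The polynomials used for the first one are, up to monomial factors, those of \cite[Lemma 3.5]{CDG}.

\begin{Lemma}\label{cycle}
Suppose that some cycle of $G(\A)$ has pairwise distinct labels, and let $K$ be any field.
\begin{itemize}
\item[(i)] $\A$ is not radical over $K$.
\item[(ii)] For all $m$, no regular sequence of degrees $\A$ generates a Cartwright-Sturmfels ideal of $S$.
\end{itemize}
\end{Lemma}

\begin{proof}
After renumbering, there is $p\geq2$ such that $A_v\supseteq\{v,v+1\}$ for $v<p$ and $A_p\supseteq\{p,1\}$.

(i) Take two variables $x_j,y_j$ in each block. Let $I$ be generated by
$$f_v=u_v(x_{v+1}y_v-x_vy_{v+1})\ \ (v<p),\qquad f_p=u_py_1y_p,\qquad f_v=0\ \ (v>p),$$
where $u_v$ is the monomial in the $x_j$ that gives $f_v$ degree $A_v$. Put $h=x_1\cdots x_ny_1$. Modulo a prime that contains $I$ but no $x_j$, we have $y_1/x_1=\dots=y_p/x_p$ and $y_1y_p=0$, whence $y_1=0$. So $h$ lies in every prime containing $I$. But the map to $K[\varepsilon]/(\varepsilon^2)$ given by $x_j\mapsto1$, $y_j\mapsto\varepsilon$ kills $I$ and does not kill $h$. Hence $h\in\sqrt I\setminus I$.

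(ii) If $I$ is generated by a regular sequence of degrees $\A$, then $\KK_{S/I}(z)=\prod_v(1-\prod_{j\in A_v}z_j)$, and therefore
$$D_I(z)=\prod_{v=1}^s\ \sum_{j\in A_v}z_j.$$
From the first $p$ factors we may pick $z_1,z_2,\dots,z_p$, or we may pick $z_2,\dots,z_p,z_1$. So some coefficient of $D_I$ is at least $2$, and Lemma \ref{multfree} applies.
\end{proof}

\section{Initial ideals of rooted ideals}

We use the lexicographic order in which each block is larger than the preceding ones and $x_{1j}>x_{2j}>\cdots$ within a block. Let $y$ be the largest variable and let $T$ be the polynomial ring in the other variables, so that $S=T[y]$.

\begin{Lemma}\label{step}
Let $H$ be an ideal of $T$, and let $a,b\in T$ satisfy $H:a\subseteq H:b$. Then the ideal $I=HS+(ay+b)$ has
$$\inid(I)=\inid(H)S+y\inid(H+(a))S.$$
\end{Lemma}

\begin{proof}
Put $g=ay+b$. Clearly $\inid(H)\subseteq\inid(I)$. If $c=c'+qa$ is non-zero, with $c'\in H$ and $q\in T$, then $c'y+qg=cy+qb$ lies in $I$ and has initial monomial $y\inid(c)$. This proves one inclusion.

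Conversely, let $h=cy^d+(\text{terms of lower degree in }y)$ be an element of $I$, with $0\neq c\in T$. Then $\inid(h)=\inid(c)y^d$, so we may assume that $c\notin H$. Write $h\equiv qg$ modulo $HS$, with $q\in T[y]$. Elements of $H:a$ multiply $g$ into $HS$, so we may delete from $q$ all terms whose coefficient is in $H:a$. Since $h\notin HS$, some term remains. If $q_ey^e$ is the highest one, then $q_ea\notin H$, so $q_eay^{e+1}$ is the leading term of $qg$ in $(T/H)[y]$. Comparing with $h$, we get $d=e+1\geq1$ and $c\in H+(a)$. Thus $\inid(h)\in y\inid(H+(a))S$.
\end{proof}

The formula involves two ideals of $T$, which have to be treated in the same coordinates. For this reason we state the next result for finite families.

\begin{Proposition}\label{key}
Let $K$ be infinite and let $\mathcal F$ be a finite family of rooted ideals of $S$, possibly with different supports. Then there is a multigraded $K$-algebra automorphism $\varphi$ of $S$ such that $\inid(\varphi(I))\in\Brad(S)$ for all $I\in\mathcal F$. In particular, rooted ideals are radical.
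\end{Proposition}

\begin{proof}
We allow empty blocks and use induction on the number of variables. If there are no variables, the only rooted ideal is $0$. Otherwise we drop the empty blocks at the end and assume that the $n$-th block is $y_1,\dots,y_t$ with $t\geq1$. Let $R$ be the polynomial ring in the other blocks. Thus $y=y_1$ and $T=R[y_2,\dots,y_t]$. By induction, the rooted ideals of $T$ are radical.

\smallskip
\emph{Step 1: a change of coordinates in the last block.} For each $I\in\mathcal F$, fix non-zero generators whose degrees form a rooted support. We single out a polynomial $g=a_1y_1+\dots+a_ty_t$, with $a_i\in R$, as follows.
\begin{itemize}
\item[(A)] If some generator has degree $\{n\}$, let $g$ be such a generator. The $a_i$ are then scalars, not all zero.
\item[(B)] Otherwise, since the support is rooted, at most one generator has $n$ in its degree. Let $g$ be this generator, or $g=0$ if there is none. The other generators lie in $R$ and generate a rooted ideal $H$ of $T$. Being radical, $H$ is the intersection of its finitely many minimal primes.
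\end{itemize}
For $\lambda=(\lambda_2,\dots,\lambda_t)\in K^{t-1}$, let $\sigma$ be the automorphism of $S$ that fixes $R$ and $y$ and sends $y_i$ to $y_i+\lambda_iy$ for $i\geq2$. Then $\sigma(g)=ay+b$, where
$$a=a_1+\lambda_2a_2+\dots+\lambda_ta_t,\qquad b=a_2y_2+\dots+a_ty_t.$$
In case (A) we require that $a\neq0$. In case (B) we require that $a\notin P$ for each minimal prime $P$ of $H$ that does not contain all the $a_i$. Each requirement fails only on a proper, possibly empty, affine subspace of $K^{t-1}$. Since $K$ is infinite, one $\lambda$ satisfies the requirements of all $I\in\mathcal F$. We fix such a $\lambda$.

\smallskip
\emph{Step 2: the shape of $\sigma(I)$.} We claim that in both cases there is a rooted ideal $H$ of $T$ with
\begin{equation}\label{shape}
\sigma(I)=HS+(ay+b)\qquad\text{and}\qquad H:a\subseteq H:b.
\end{equation}
In case (A), $a$ is a non-zero scalar. Subtracting multiples of $ay+b$, we remove $y$ from the other generators of $\sigma(I)$ without changing their degrees. Let $H$ be the ideal of $T$ that the resulting polynomials generate. It is rooted, and $H:a=H\subseteq H:b$.

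In case (B), take the ideal $H$ of Step 1. Suppose that $qa\in H$, and let $P$ be a minimal prime of $H$. Then $P$ contains $q$ or $a$. If it contains $a$, then it contains all the $a_i$ by the choice of $\lambda$, and hence it contains $b$. So $qb\in P$ for every $P$, that is, $qb\in H$. This proves (\ref{shape}).

In case (B) the ideal $H+(a)$ is rooted too. This is clear if $g=0$. Otherwise $g$ has some degree $A\neq\{n\}$, and $a$ has degree $A\setminus\{n\}$, a non-empty subset of $A$ with the same minimum.

\smallskip
\emph{Step 3: induction.} Apply the induction hypothesis to the finite family formed by all the ideals $H$ and, in case (B), the ideals $H+(a)$. We obtain an automorphism $\psi$ of $T$. Extend it to $S$ by $\psi(y)=y$, and put $\varphi=\psi\circ\sigma$. By (\ref{shape}), Lemma \ref{step} applies to $\psi(H)$, $\psi(a)$ and $\psi(b)$. It gives
$$\inid(\varphi(I))=J'S+yJ''S,\quad\text{where } J'=\inid(\psi(H)),\ J''=\inid(\psi(H+(a))).$$
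In case (A) this ideal is $J'S+(y)$. It belongs to $\Brad(S)$, because $J'\in\Brad(T)$ and $y$ is the first variable of its block.

In case (B) both $J'$ and $J''$ belong to $\Brad(T)$. Since $\psi(R)=R$, the ideals $\psi(H)$ and $\psi(H+(a))$ are extended from $R$, and hence so are $J'$ and $J''$. Therefore $J'S+yJ''S$ is generated by squarefree monomials in which $y_2,\dots,y_t$ do not occur. The only exchanges to be checked are in the first $n-1$ blocks, and these preserve $J'$ and $J''$.

\smallskip
Finally, each $\varphi(I)$ has a squarefree initial ideal, so each $I$ is radical.
\end{proof}

\begin{Remark}
The change of coordinates in Step 1 cannot be omitted. Let $H=(x_{11}x_{12})$ and $g=x_{11}y_1+x_{21}y_2$. Then $HS+(g)$ contains the monomial $x_{12}x_{21}y_2$, which is not in $\inid(H)S+(y_1)$.
\end{Remark}

\section{The main result}

It remains to put the pieces together.

\begin{Theorem}[Conca, De Negri and Gorla]\label{main}
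For a support $\A=\{A_1,\dots,A_s\}$, the following are equivalent.
\begin{itemize}
\item[(1)] $\A$ is radical over every field.
\item[(2)] $\A$ is radical over some field.
\item[(3)] No cycle of $G(\A)$ has pairwise distinct labels.
\item[(4)] The labels are constant along each cycle of $G(\A)$.
\item[(5)] For some $K$ and $m$, some regular sequence of degrees $\A$ generates a Cartwright-Sturmfels ideal of $S$.
\item[(6)] For all $K$, and all $m$ with $m_j\geq|\{v: j\in A_v\}|$ for each $j$, every regular sequence of degrees $\A$ generates a Cartwright-Sturmfels ideal of $S$.
\item[(7)] $\A$ is a Cartwright-Sturmfels support.
\end{itemize}
\end{Theorem}

\begin{proof}
Conditions (3) and (4) are equivalent by Lemma \ref{rooted}.

We show that (3) implies both (1) and (7). These conditions do not depend on the numbering of the blocks, so by Lemma \ref{rooted} we may assume that $\A$ is rooted. Let $I$ be generated by a sequence of degrees $\A$. If $K$ is infinite, Proposition \ref{key} shows that $I$ is radical and that $J=\inid(\varphi(I))\in\Brad(S)$ for some $\varphi$. Since $I$, $\varphi(I)$ and $J$ have the same Hilbert series, $I$ is Cartwright-Sturmfels.

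If $K$ is finite, apply this to the ideal $I\overline S$ of $\overline S=S\otimes_K\overline K$, where $\overline K$ is an algebraic closure. Then $I=I\overline S\cap S$ is radical. Field extension does not change Hilbert series, so the monomial generators of $J$ generate an ideal in $\Brad(S)$ with the Hilbert series of $I$.

It is immediate that (1) implies (2) and that (7) implies (6). To see that (6) implies (5), take $m_j=\max\{s,1\}$ for all $j$. The monomials $f_v=\prod_{j\in A_v}x_{vj}$ are pairwise coprime, so they form a regular sequence of degrees $\A$. Finally, each of (2) and (5) implies (3) by Lemma \ref{cycle}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} D. Cartwright, B. Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. IMRN 2010, no. 9, 1741--1771.

\bibitem{CDG1} A. Conca, E. De Negri, E. Gorla, \emph{Universal Gr\"obner bases for maximal minors}, Int. Math. Res. Not. IMRN 2015, no. 11, 3245--3262.

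\bibitem{CDG2} A. Conca, E. De Negri, E. Gorla, \emph{Universal Gr\"obner bases and Cartwright-Sturmfels ideals}, arXiv:1608.08942.

\bibitem{CDG3} A. Conca, E. De Negri, E. Gorla, \emph{Radical generic initial ideals}, arXiv:2108.10115.

\bibitem{CDG} A. Conca, E. De Negri, E. Gorla, \emph{Radical support for multigraded ideals}, arXiv:2203.08732.

\bibitem{CDW} A. Conca, E. De Negri, V. Welker, \emph{Generalized binomial edge ideals are Cartwright-Sturmfels}, preprint; cited through \cite{T}.

\bibitem{CT} A. Conca, M. C. Tsakiris, \emph{Resolution of ideals associated to subspace arrangements}, Algebra Number Theory 16 (2022), 1121--1140.

\bibitem{CW} A. Conca, V. Welker, \emph{Lov\'asz-Saks-Schrijver ideals and coordinate sections of determinantal varieties}, arXiv:1801.07916.

\bibitem{E} D. Eisenbud, \emph{Commutative algebra. With a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

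\bibitem{HE} M. Hochster, J. A. Eagon, \emph{Cohen-Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. 93 (1971), 1020--1058.

\bibitem{KR} P. Klein, J. Rajchgot, \emph{Geometric vertex decomposition and liaison}, arXiv:2005.14289.

\bibitem{KMY} A. Knutson, E. Miller, A. Yong, \emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. 630 (2009), 1--31.

\bibitem{T} K. Tani, \emph{Cartwright--Sturmfelsness of complementary determinantal edge ideals}, arXiv:2610.07812.

\end{thebibliography}

\end{document}
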